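# A Short Proof of the Low Mach Limit to the Diffusive Wave for Compressible Navier–Stokes Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Wang and Wang proved that one-dimensional viscous heat-conducting flow with different far-field temperatures converges to a nonlinear diffusion wave as the Mach number tends to zero, globally in time for well-prepared data. We give a short proof of their theorem, with somewhat better rates. An explicit correction of the wave removes the slowly decaying error, and a second-order operator commutes with the linearized system. One energy identity, used twice, and one cross term then suffice. We also reprove their two theorems on ill-prepared data, replacing the microlocal convergence lemma by Gronwall's inequality in the space variable.

**Keywords:** compressible Navier–Stokes equations, low Mach limit, nonlinear diffusion wave, well-prepared data, ill-prepared data

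**AMS:** 35Q35, 35B65, 76N10

## 1 Introduction

In one space dimension, an ideal gas with $R=c_v=1$ and Mach number $\varepsilon\in(0,1]$ is governed by

$$
\begin{cases}
\rho_t+(\rho u)_x=0,\\
\rho(u_t+uu_x)+\varepsilon^{-2}P_x=\mu u_{xx},\\
\rho(\mathcal T_t+u\mathcal T_x)+Pu_x=\kappa\mathcal T_{xx}+\mu\varepsilon^2u_x^2.
\end{cases}\tag{1.1}
$$

Here $\rho,u,\mathcal T$ are the density, velocity and temperature, $P=\rho\mathcal T$, and $\mu,\kappa>0$ are constants. We require $(\rho,u,\mathcal T)\to(\mathcal T_\pm^{-1},0,\mathcal T_\pm)$ as $x\to\pm\infty$. The formal limit as $\varepsilon\to0$ is

$$
\begin{cases}
(2u-\kappa\mathcal T_x)_x=0,\qquad \rho=\mathcal T^{-1},\\
\rho(u_t+uu_x)+\pi_x=\mu u_{xx},\\
\rho(\mathcal T_t+u\mathcal T_x)+u_x=\kappa\mathcal T_{xx}.
\end{cases}\tag{1.2}
$$

When $2u=\kappa\mathcal T_x$, the density solves

$$
\Xi_t=\Big(\frac{\kappa\Xi_x}{2\Xi}\Big)_x.\tag{1.3}
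$$

For any positive limits $\Xi_\pm$ at $\pm\infty$, this equation has a unique self-similar solution $\Xi(\xi)$, $\xi=x/\sqrt{1+t}$; see [3, 4]. The function $\ell=\Xi'/\Xi$ satisfies $\kappa\ell'=-\xi\,\Xi\,\ell$. Hence $\Xi$ is monotone and, locally uniformly in $\Xi_\pm$,

$$
|\Xi^{(k)}(\xi)|\le C_k|\Xi_+-\Xi_-|e^{-c\xi^2},\qquad k\ge1.\tag{1.4}
$$

The rigorous study of the low Mach limit began with Klainerman and Majda [13]. Ill-prepared data were treated by Ukai [17] for isentropic flow, by Métivier and Schochet [16] for the full Euler system, and by Alazard [1] for the full Navier–Stokes system. The case $\mathcal T_-\ne\mathcal T_+$ is due to Huang, Wang and Wang [7]. Ju, Li and Meng [10] extended it to $\mathbb R\times\mathbb T^2$.

After rescaling, the global theorem of [7] is a decay estimate toward a viscous contact wave. Its proof combines the anti-derivative method of Huang, Matsumura and Xin [6] with weighted characteristic estimates as in Huang, Xin and Yang [8]. It continues with a relative entropy estimate, further derivative estimates and an iteration of time weights. At fixed Mach number, Liu, Wang and Xu [15] reduced the loss in the decay rate to a logarithm; see also Huang, Li, Wu and Xu [5, Section 2]. These works add a heat-kernel inequality to the characteristic estimates. Large perturbations are studied in [14].

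Our proof rests on two observations.

1. The characteristic weights are needed only because the wave leaves an error of size $(1+t)^{-1}$ in the momentum flux. Adding an explicit term to the energy of the wave removes this error. The term is cut off at the distance travelled by sound.
2. A second-order operator commutes exactly with the principal linear part of the integrated system. The second derivatives therefore obey the same energy identity as the anti-derivatives, and the first derivatives follow by interpolation.

No diagonalization, spatial weight, heat-kernel inequality or entropy estimate is needed, and the algebra property of $H^1$ handles all nonlinear terms at once. The anti-derivatives and their basic energy come from [6], and the cross term is of Kawashima's type [11]. Improving an ansatz is a familiar device (compare [8]), although we have not seen this particular corrector before.

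### 1.1 Main Results for Well-prepared Data

In Lagrangian coordinates, again called $(x,t)$, with $v=1/\rho$ and $P=\mathcal T/v$, system (1.1) reads

$$
\begin{cases}
v_t-u_x=0,\\
u_t+\varepsilon^{-2}P_x=\mu(u_x/v)_x,\\
(\mathcal T+\tfrac12\varepsilon^2u^2)_t+(Pu)_x=\kappa(\mathcal T_x/v)_x+\mu\varepsilon^2(uu_x/v)_x.
\end{cases}\tag{1.5}
$$

Let $\Theta$ be the self-similar solution of (1.3) with limits $\mathcal T_\pm$, and let $\delta=|\mathcal T_+-\mathcal T_-|$. The diffusive wave and the profile of [7] are

$$
(\bar v,\bar u,\bar{\mathcal T})=\Big(\Theta,\frac{\kappa\Theta_x}{2\Theta},\Theta\Big),\qquad
(\tilde v,\tilde u,\tilde{\mathcal T})=\big(\bar v,\bar u,\bar{\mathcal T}-\tfrac12\varepsilon^2\bar u^2\big).
$$

**Theorem 1.1 (Uniform Estimates for Well-Prepared Data).** *There are $\delta_0,\varepsilon_0,C,C_0>0$, depending only on $\mu,\kappa,\mathcal T_-$, with the following property. If $\delta\le\delta_0$ and $\varepsilon\le\varepsilon_0$, then (1.5) with initial data $(\tilde v,\tilde u,\tilde{\mathcal T})(\cdot,0)$ has a unique global smooth solution $(v^\varepsilon,u^\varepsilon,\mathcal T^\varepsilon)$. The difference $\Delta=(v^\varepsilon-\tilde v,\ \varepsilon u^\varepsilon-\varepsilon\tilde u,\ \mathcal T^\varepsilon-\tilde{\mathcal T})$ satisfies, for all $t\ge0$,*

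$$
\|\Delta(t)\|_{L^2_x}^2\le C\delta\varepsilon^3(1+t)^{-1+C_0\sqrt\delta},\qquad
\|\Delta_x(t)\|_{L^2_x}^2\le C\delta\varepsilon^3(1+t)^{-2+C_0\sqrt\delta}.\tag{1.6}
$$

This contains the main theorem of [7] (Theorem 1.1 there), whose two bounds are $C\sqrt\delta\,\varepsilon^3(1+t)^{-1+C_0\sqrt\delta}$ and $C\sqrt\delta\,\varepsilon^2(1+t)^{-3/2+C_0\sqrt\delta}$. The better exponents are a by-product of the proof. The small power of $1+t$ is not removed, so at fixed Mach number the time rates of [15] remain sharper.

We may assume $C_0\sqrt{\delta_0}\le\frac12$. Since $\|f\|_{L^\infty}^2\le\|f\|\,\|f_x\|$ and $\bar u^2\le C\delta^2(1+t)^{-1}$, we obtain the limit.

**Corollary 1.2 (Low Mach Limit for Well-Prepared Data).** *Under the same hypotheses,*

$$
\|(v^\varepsilon-\bar v,\ \varepsilon u^\varepsilon-\varepsilon\bar u,\ \mathcal T^\varepsilon-\bar{\mathcal T})(t)\|_{L^\infty}\le C\sqrt\delta\,\varepsilon^{3/2}(1+t)^{-1/2}.
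$$

### 1.2 Main Results for Ill-prepared Data

We return to (1.1), with no restriction on $|\mathcal T_+-\mathcal T_-|$. Write $P=e^{\varepsilon p}$, $\mathcal T=e^\theta$ and $\theta_\pm=\ln\mathcal T_\pm$. Let $\tilde\theta=-\ln\Xi$, where $\Xi_\pm=\mathcal T_\pm^{-1}$. Fix an integer $s\ge4$ and set

$$
\partial^\alpha=(\varepsilon\partial_t)^{\alpha_0}\partial_x^{\alpha_1},\qquad \|f\|_k^2=\sum_{|\alpha|\le k}\|\partial^\alpha f\|^2 .
$$

The norm used in [7] is

$$
\mathcal N(t)=\|(p,u)(t)\|_s^2+\mathcal Q(t)^2+\int_0^t\mathcal S^2\,dt',
$$

where

$$
\mathcal Q^2=\|(\varepsilon p,\varepsilon u)\|_{s+1}^2+\|\theta-\tilde\theta\|^2+\sum_{1\le|\alpha|\le s+1}\|\partial^\alpha\theta\|^2,\qquad
\mathcal S^2=\|(p_x,u_x)\|_s^2+\|(\varepsilon u_x,\theta_x)\|_{s+1}^2.
$$

Time derivatives at $t=0$ are computed from the equations. We consider smooth solutions, so for each $\varepsilon$ the initial values of $(p,u,\theta-\tilde\theta)$ lie in $H^\infty=\bigcap_kH^k$. Only $\mathcal N(0)$ is assumed bounded uniformly in $\varepsilon$. The next two statements are Theorems 1.6 and 1.9 of [7].

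**Theorem 1.3 (Uniform Estimates for Ill-Prepared Data).** *Suppose $\mathcal N(0)\le\hat C_0$. There are $T_0,\tilde C_0>0$, depending only on $\hat C_0,s,\mu,\kappa,\theta_\pm$, such that for every $\varepsilon\in(0,1]$ the smooth solution exists, is unique, and satisfies $\mathcal N(t)\le\tilde C_0$ on $[0,T_0]$.*

**Theorem 1.4 (Low Mach Limit for Ill-Prepared Data).** *Suppose in addition that $(p^\varepsilon,u^\varepsilon,\theta^\varepsilon-\tilde\theta)|_{t=0}\to(p_{in},u_{in},\theta_{in}-\tilde\theta)$ in $H^s$ and that, for some $\sigma>0$,*

$$
|\theta_{in}(x)-\theta_+|\le Cx^{-1-\sigma},\qquad x\ge1.\tag{1.7}
$$

*Then $(p^\varepsilon,u^\varepsilon,\theta^\varepsilon)\to(0,\bar u,\bar\theta)$ in $L^2(0,T_0;H^{s'}_{loc})$ for every $s'<s$. Here $(\bar u,e^{\bar\theta})$ is the unique solution of (1.2) with $(\bar u,\bar\theta-\tilde\theta)\in L^\infty(0,T_0;H^s\times H^{s+1})$ and $(\bar u,\bar\theta)|_{t=0}=(\frac\kappa2e^{\theta_{in}}\partial_x\theta_{in},\theta_{in})$.*

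Our proof of Theorem 1.3 is a streamlining. It uses the unknowns of [1, 7, 9] and differentiates with the acoustic operator, as in [16]. For Theorem 1.4, the paper [7] uses the microlocal convergence lemma of [16] and verifies its spectral hypothesis. We use instead the classical sidewise energy of the one-dimensional wave equation.

Section 2 proves Theorem 1.1. Section 3, which is independent of it, proves Theorems 1.3 and 1.4.

**Notations.** We write $\|\cdot\|$ for the $L^2$ norm in the current space variable. Constants $c,C$ are independent of $\varepsilon$ and of time, and in Section 2 also of $\delta$. The relation $f\sim g$ means $cf\le g\le Cf$.

Besides the existence of $\Xi$, we quote only the classical local theory (see [2, 12]), which is also taken for granted in [6, 7]. Fix $\varepsilon$, and take data that differ from the wave by an $H^\infty$ function and have density and temperature bounded away from zero. There is a unique solution of the same class on a maximal time interval. This interval can be finite only if the $H^1$ norm of the difference is unbounded, or if the density or temperature leaves every compact subset of $(0,\infty)$.

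## 2 Well-prepared data

We omit the superscript $\varepsilon$ and assume $\delta>0$, since the case $\delta=0$ is trivial.

**Reformulation of the system (1.5).** Set

$$
y=x/\varepsilon,\qquad \tau=(1+t)/\varepsilon^2\ \ge\ \tau_0=\varepsilon^{-2},
$$

so that $\xi=y/\sqrt\tau$. Write $u$ for $\varepsilon u^\varepsilon$. With $E=\mathcal T+\frac12u^2$ and $q=P-1-\mu u_y/v$, the system becomes

$$
v_\tau=u_y,\qquad u_\tau+q_y=0,\qquad E_\tau+\Big(u+uq-\frac{\kappa\mathcal T_y}{v}\Big)_y=0.\tag{2.1}
$$

The scaled velocity of the wave, $U=\kappa\Theta_y/(2\Theta)$, satisfies

$$
\Theta_\tau=U_y,\qquad U_\tau=\Big(\frac{\kappa U_y}{2\Theta}\Big)_y.\tag{2.2}
$$

At $\tau=\tau_0$ we have $(v,u,E)=(\Theta,U,\Theta)$.

We measure functions by their $H^1$ norm in the variable $\xi$:

$$
|f|_*^2=\|f\|_{H^1(d\xi)}^2=\tau^{-1/2}\|f\|^2+\tau^{1/2}\|f_y\|^2.
$$

Thus $\|f\|_{L^\infty}\le|f|_*$ and $|f_1f_2|_*\le C|f_1|_*|f_2|_*$. By (1.4),

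$$
|\Theta_y|_*+|U|_*+\tau^{1/2}|U_y|_*\le C\delta\tau^{-1/2}.\tag{2.3}
$$

The error that the wave leaves in the momentum flux is $-g/\Theta$, where

$$
g=\tfrac12U^2+\big(\mu-\tfrac\kappa2\big)U_y.
$$

Adding $g$ to the energy of the wave would cancel it. However, $\int g\,dy>0$, so $g$ has no anti-derivative in $L^2$. We therefore fix a smooth function $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and define

$$
Z(y,\tau)=\chi(y/\tau)\int_0^yg(y',\tau)\,dy'.
$$

**Lemma 2.1.** *The corrector satisfies*

$$
\|Z\|\le C\delta,\qquad |Z_y|_*\le C\delta\tau^{-1},\qquad |g-Z_y|_*+|Z_{yy}|_*+|Z_\tau|_*\le C\delta\tau^{-5/4}.
$$

**Proof.** We have $g=\tau^{-1}g_0(\xi)$, where $g_0$ and its derivatives are $O(\delta e^{-c\xi^2})$. Put $H(\xi)=\int_0^\xi g_0=O(\delta)$. Then $Z=\tau^{-1/2}\chi H$, which gives the first bound. Moreover,

$$
\begin{aligned}
Z_y-\chi g&=\tau^{-3/2}\chi'H,\\
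Z_{yy}&=\tau^{-3/2}\big(\chi g_0'+2\tau^{-1/2}\chi'g_0+\tau^{-1}\chi''H\big),\\
Z_\tau&=-\tau^{-3/2}\big(\tfrac12\chi H+\tfrac12\chi\xi g_0+(y/\tau)\chi'H\big),
\end{aligned}
$$

where the argument of $\chi$ is $y/\tau=\xi/\sqrt\tau$. These functions and their $\xi$-derivatives are $O(\delta\tau^{-3/2})$ and vanish for $|\xi|\ge2\sqrt\tau$. Their norms $|\cdot|_*$ are therefore $O(\delta\tau^{-5/4})$. Finally, $|(1-\chi)g|_*\le C\delta e^{-c\tau}$ and $|g|_*\le C\delta\tau^{-1}$. ∎

Define the perturbation

$$
(\phi,\psi,\omega)=(v-\Theta,\ u-U,\ E-\Theta-Z_y).
$$

Define $V=(\Phi,\Psi,W)$ by $V(\tau_0)=(0,0,-Z(\tau_0))$ and

$$
\Phi_\tau=\psi,\qquad \Psi_\tau=-q-\frac{\kappa U_y}{2\Theta},\qquad W_\tau=\frac{\kappa\mathcal T_y}{v}-u-uq-U-Z_\tau.\tag{2.4}
$$

The right-hand sides lie in $H^\infty$, and hence so does $V$. By (2.1) and (2.2), $V_y=(\phi,\psi,\omega)$.

The definitions give

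$$
vq=\omega-\phi+Z_y-\tfrac12u^2-\mu u_y,\qquad \mathcal T_y-\Theta_y=\omega_y+Z_{yy}-uu_y.\tag{2.5}
$$

Insert these in (2.4), using $\Theta q=vq-\phi q$, $\ v^{-1}=\Theta^{-1}(1-\phi/v)$ and $u+U=\psi+\kappa\Theta_y/\Theta$. With $d=\Theta^{-1}\partial_y$, we obtain

$$
V_\tau+LV=(0,F,G),\qquad
LV=\begin{pmatrix}-\partial_y\Psi\\ d(W-\Phi)-\mu\,d\,\partial_y\Psi\\ \partial_y\Psi-\kappa\,\partial_y dW\end{pmatrix},\tag{2.6}
$$

where

$$
\begin{aligned}
F&=\frac1\Theta\Big(\phi q+\tfrac12(u+U)\psi+g-Z_y\Big),\\
G&=\frac\kappa\Theta\Big(\frac{\Theta_y\omega}{\Theta}-\frac{\phi\mathcal T_y}{v}-uu_y+Z_{yy}\Big)-uq-Z_\tau.
\end{aligned}\tag{2.7}
$$

The quantity to be estimated is

$$
X(\tau)=\|V\|+\tau\|V_{yy}\|.
$$

Since $\|V_y\|^2\le\|V\|\,\|V_{yy}\|$, we have

$$
\|V_y\|\le\tau^{-1/2}X,\qquad |V_y|_*\le 2\tau^{-3/4}X.\tag{2.8}
$$

Lemma 2.1 gives $X(\tau_0)\le C\delta$.

**Proposition 2.2 (A Priori Estimates).** *Let $\delta$ and $\varepsilon$ be small. If*

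$$
X(\tau)\le\sqrt\delta\,\tau^{1/4}\tag{2.9}
$$

*on $[\tau_0,\tau_1]$, then on that interval*

$$
X(\tau)^2\le C\delta\,(\tau/\tau_0)^{C_0\sqrt\delta}.\tag{2.10}
$$

We assume (2.9) until the proposition is proved.

**Basic Estimates.** Introduce

$$
D=\operatorname{diag}(\partial_yd,\ d\,\partial_y,\ \partial_yd),\qquad \hat V=(\hat\Phi,\hat\Psi,\hat W)=DV.
$$

Each entry of $DL$ is the same multiple of the same alternating product of $d$ and $\partial_y$ as the corresponding entry of $LD$. Hence

$$
DL=LD.\tag{2.11}
$$

For any smooth $L^2$ triple $V=(\Phi,\Psi,W)$, put

$$
\langle V,V\rangle=\int(\Phi^2+\Theta\Psi^2+W^2)\,dy,\qquad K(V)=\int\Big(\mu\Psi_y^2+\frac\kappa\Theta W_y^2\Big)dy.
$$

The first-order terms in $\langle LV,V\rangle$ add up to $\int(\Psi(W-\Phi))_y\,dy=0$. Thus $\langle LV,V\rangle=K(V)$, and

$$
\frac12\frac{d}{d\tau}\langle V,V\rangle+K(V)=\langle V_\tau+LV,V\rangle+\frac12\int\Theta_\tau\Psi^2dy.\tag{2.12}
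$$

We will apply this identity to $V$ and to $\hat V$. Write

$$
E_0=\tfrac12\langle V,V\rangle,\quad E_2=\tfrac12\langle\hat V,\hat V\rangle,\quad K_0=K(V),\quad K_2=K(\hat V),
$$

$$
Y=(\tau^3K_2)^{1/2},\qquad \mathcal R=\sqrt\delta+X+Y.
$$

Since $V_{yy}=\Theta\hat V+\Theta^{-1}\Theta_y(\phi,0,\omega)$, it follows from (2.3) and (2.8) that, for small $\delta$,

$$
X^2\sim E_0+\tau^2E_2,\qquad |(\psi_y,\omega_y)|_*\le C\tau^{-5/4}(X+Y).\tag{2.13}
$$

The next lemma contains all the nonlinear estimates.

**Lemma 2.3.** *We have $\tau\|(F,G)\|+\tau^{3/2}\|(F_y,G_y)\|\le C\sqrt\delta\,\mathcal R$.*

**Proof.** By (2.3), (2.8) and (2.9),

$$
|(\phi,\ u,\ U,\ \Theta_y)|_*\le C\sqrt\delta\,\tau^{-1/2}.\tag{2.14}
$$

In particular, $v$ is close to $\mathcal T_-$ and $v_\xi$ is bounded in $L^2(d\xi)$. So multiplication by $v^{-1}$, like multiplication by $\Theta^{-1}$, is bounded for $|\cdot|_*$. Next,

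$$
|(\phi,\ \psi,\ \omega,\ u_y,\ q,\ \mathcal T_y-\Theta_y)|_*\le C\tau^{-3/4}\mathcal R.\tag{2.15}
$$

For the first three entries this is (2.8). For $u_y=\psi_y+U_y$ it follows from (2.3) and (2.13). For the last two it then follows from (2.5), (2.13), (2.14) and Lemma 2.1.

In (2.7), write $\phi\mathcal T_y=\Theta_y\phi+\phi(\mathcal T_y-\Theta_y)$. Up to the bounded multipliers, every term is now either one of $g-Z_y$, $Z_{yy}$, $Z_\tau$, or an entry of (2.14) times an entry of (2.15). Hence $|(F,G)|_*\le C\sqrt\delta\,\tau^{-5/4}\mathcal R$, which is the claim. ∎

Since $|\Theta_\tau|\le C\delta/\tau$, identity (2.12) and Lemma 2.3 give

$$
E_0'+K_0\le C\sqrt\delta\,\tau^{-1}\mathcal R^2.\tag{2.16}
$$

**Derivative Estimates.** Let $\beta=(\Theta^{-1})_\tau$, so that $|\beta|+\tau^{1/2}|\beta_y|\le C\delta/\tau$. By (2.6) and (2.11),

$$
\hat V_\tau+L\hat V=D(0,F,G)+e,\qquad e=\big((\beta\phi)_y,\ \beta\psi_y,\ (\beta\omega)_y\big),\qquad \|e\|\le C\delta\tau^{-2}X.\tag{2.17}
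$$

One integration by parts gives

$$
\langle D(0,F,G),\hat V\rangle=-\int\big(F_y\hat\Psi_y+\Theta^{-1}G_y\hat W_y\big)dy\le C\sqrt\delta\,\tau^{-3}\mathcal RY.
$$

Applying (2.12) to $\hat V$ therefore yields

$$
E_2'+K_2\le C\sqrt\delta\,\tau^{-3}\mathcal R^2.\tag{2.18}
$$

We will multiply this by $\tau^2$, which produces the term $2\tau E_2=\tau\|\hat\Phi\|^2+\tau J$, where

$$
J=\int(\Theta\hat\Psi^2+\hat W^2)\,dy=-\int\big(\psi\hat\Psi_y+\Theta^{-1}\omega\hat W_y\big)dy\le C(K_0K_2)^{1/2}.\tag{2.19}
$$

To control $\hat\Phi$, consider $I=\int\psi\hat\Phi\,dy$. The $y$-derivative of the second equation in (2.6) and the first equation in (2.17) are

$$
\psi_\tau=\hat\Phi-\hat W+\mu\hat\Psi_y+F_y,\qquad \hat\Phi_\tau=\hat\Psi_y+(\beta\phi)_y.
$$

Consequently,

$$
I'=\int\hat\Phi\big(\hat\Phi-\hat W+\mu\hat\Psi_y\big)dy-\int\Theta\hat\Psi^2dy+\int\big(\hat\Phi F_y+\psi(\beta\phi)_y\big)dy.
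$$

The last integral is $O(\sqrt\delta\,\tau^{-5/2}\mathcal R^2)$. Young's inequality now gives

$$
-I'+\tfrac34\|\hat\Phi\|^2\le CJ+CK_2+C\sqrt\delta\,\tau^{-2}\mathcal R^2.\tag{2.20}
$$

**Proof of Proposition 2.2.** For a constant $A\ge1$, let

$$
\mathcal L=AE_0+\tau^2E_2-2\tau I.
$$

Combine (2.16), (2.18) and (2.20), and use $2|I|\le\frac12\tau\|\hat\Phi\|^2+CK_0$. The multiples of $\tau\|\hat\Phi\|^2$ cancel, since $1+\frac12-\frac32=0$. What remains is

$$
\mathcal L'+AK_0+\tau^2K_2\le CK_0+C\tau J+C\tau K_2+CA\sqrt\delta\,\tau^{-1}\mathcal R^2,
$$

with $C$ independent of $A$. By (2.19), $C\tau J\le\frac14\tau^2K_2+C'K_0$. Also $C\tau K_2\le\frac14\tau^2K_2$ for small $\varepsilon$, because $\tau\ge\varepsilon^{-2}$. Fix $A\ge C+C'$. Then

$$
\tau\mathcal L'+\tfrac12Y^2\le C\sqrt\delta\,(\delta+X^2+Y^2).
$$

Moreover, $\tau|I|\le C\tau^{-1/2}X^2\le C\varepsilon X^2$, so $\mathcal L\sim X^2$ by (2.13). For small $\delta$ the term in $Y^2$ is absorbed, and

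$$
\tau\mathcal L'\le C_0\sqrt\delta\,(\mathcal L+\delta).
$$

Since $\mathcal L(\tau_0)\le C\delta^2$, integration gives (2.10). ∎

**Proof of Theorem 1.1.** Inequality (2.9) is strict at $\tau_0$. Take $C_0\sqrt\delta\le\frac12$. As long as (2.9) holds, (2.10) gives

$$
X^2\le C\varepsilon\delta\,\tau^{1/2}\le\tfrac14\delta\,\tau^{1/2}
$$

for small $\varepsilon$. By continuity, (2.9) and (2.10) hold on the whole interval of existence. There the perturbation is bounded in $H^1$, and both $v$ and $\mathcal T=\Theta+Z_y+\omega-\frac12u^2$ stay within $C\sqrt\delta$ of $\mathcal T_-$. The solution is therefore global.

Finally, $\Delta=\big(\phi,\ \psi,\ \omega+Z_y-\frac12(u+U)\psi\big)$. Hence, by Lemma 2.1, (2.8), (2.10) and (2.14),

$$
|\Delta|_*^2\le C\tau^{-3/2}(X^2+\delta^2)\le C\delta\varepsilon^3(1+t)^{-3/2+C_0\sqrt\delta}.
$$

Since $\xi=x/\sqrt{1+t}$, the left side equals $(1+t)^{-1/2}\|\Delta\|_{L^2_x}^2+(1+t)^{1/2}\|\Delta_x\|_{L^2_x}^2$. This proves (1.6). ∎

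## 3 Ill-prepared Data

### 3.1 Uniform Estimates

We again omit the superscript $\varepsilon$. Put

$$
a=e^{-\varepsilon p},\qquad b=e^\theta,\qquad h=\kappa a(b\theta_x)_x+\mu a(\varepsilon u_x)^2.
$$

Then (1.1) is equivalent to

$$
\begin{cases}
\varepsilon(p_t+up_x)+2u_x=h,\\
\varepsilon(u_t+uu_x)+bp_x=\mu ab\,\varepsilon u_{xx},\\
\theta_t+u\theta_x+u_x=h.
\end{cases}\tag{3.1}
$$

**Proposition 3.1.** *There is a constant $C_*$, and for each $M$ a time $T_M\in(0,1]$, both independent of $\varepsilon$, with the following property. If $\mathcal N(0)\le\hat C_0$ and $\mathcal N\le M$ on $[0,T]$, where $T\le T_M$, then $\mathcal N\le C_*$ on $[0,T]$. The constant $C_*$ does not depend on $M$.*

Below, $C$ may depend on $\hat C_0$ but not on $M$, whereas $C_M$ may depend on both. We write $\Lambda$ for any quantity of the form $C_M(1+\mathcal S)$. Since $\int_0^T\Lambda\,dt\le C_M\sqrt T$, we can choose $T_M$ so that each of the finitely many such integrals is at most $1$.

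Leibniz' rule and $H^1\subset L^\infty$ give, for $k\ge2$ and $|\alpha|\le k$,

$$
\begin{aligned}
\|f_1f_2\|_k&\le C\big(\|f_1\|_k\|f_2\|_{k-1}+\|f_1\|_{k-1}\|f_2\|_k\big),\\
\|[\partial^\alpha,f_1]f_2\|&\le C\|(\varepsilon\partial_tf_1,\partial_xf_1)\|_{k-1}\|f_2\|_{k-1}.
\end{aligned}\tag{3.2}
$$

A smooth function of $(\varepsilon p,\theta)$ has first derivatives $\partial^\alpha$ bounded by $C_M$ in $\|\cdot\|_s$. It is a multiplier for $\|\cdot\|_k$, $k\le s+1$, of norm at most $C_M$. From (3.1) we read off

$$
\|\theta_t\|_{s-1}\le C_M,\qquad \|\theta_t\|_s+\|\varepsilon u_t\|_s+\|u\|_{s+1}\le\Lambda.\tag{3.3}
$$

The time derivative of $(\varepsilon p,\varepsilon u,\theta-\tilde\theta)$ is bounded by $C_M$ in $H^1$. Hence

$$
\|(\varepsilon p,\varepsilon u,\theta-\tilde\theta)\|_{H^1}\le C,\qquad c\le a,b\le C.\tag{3.4}
$$

**Lemma 3.2.** *We have $\mathcal Q(t)^2+\int_0^t\|(\varepsilon u_x,\theta_x)\|_{s+1}^2\,dt'\le C$.*

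**Proof.** The unknowns $r=\varepsilon p-\theta$, $z=\varepsilon u$ and $\theta$ satisfy

$$
\begin{aligned}
r_t+ur_x+\varepsilon^{-1}z_x&=0,\\
b^{-1}(z_t+uz_x)+\varepsilon^{-1}(r+\theta)_x&=\mu az_{xx},\\
\theta_t+u\theta_x+\varepsilon^{-1}z_x&=\kappa ab\,\theta_{xx}+\kappa ab\,\theta_x^2+\mu az_x^2.
\end{aligned}
$$

Apply $\partial^\alpha$ with $1\le|\alpha|\le s+1$. By (3.2) and (3.3), the terms

$$
[\partial^\alpha,u](r_x,\theta_x),\quad [\partial^\alpha,b^{-1}]z_t,\quad [\partial^\alpha,b^{-1}u]z_x,\quad [\partial^\alpha,a]z_{xx},\quad [\partial^\alpha,ab]\theta_{xx},\quad \partial^\alpha(ab\theta_x^2,\,az_x^2)
$$

are bounded by $\Lambda$ in $L^2$. Multiply the equations by $\partial^\alpha r,\partial^\alpha z,\partial^\alpha\theta$ and integrate by parts. The terms in $\varepsilon^{-1}$ cancel, and

$$
\frac d{dt}\int\big(|\partial^\alpha r|^2+b^{-1}|\partial^\alpha z|^2+|\partial^\alpha\theta|^2\big)dx+c\|\partial^\alpha(z_x,\theta_x)\|^2\le\Lambda.
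$$

Integrate in time, and use (3.4) for $\alpha=0$. ∎

**Lemma 3.3.** *We have $\|(p,u)(t)\|_s^2+\int_0^t\|u_x\|_s^2\,dt'\le C$.*

**Proof.** Let $w=u-\frac\kappa2b\theta_x$, so that $w_t=u_t-\frac\kappa2(b\theta_t)_x$. Then (3.1) gives

$$
p_t+\frac2\varepsilon w_x=f,\qquad w_t+\frac b\varepsilon p_x=\nu w_{xx}+\lambda\theta_{xxx}+g,\tag{3.5}
$$

where $\nu=b(\mu a+\frac\kappa2)$, $\lambda=\frac\kappa2b(\nu-\kappa ab)$ and

$$
\begin{aligned}
f&=\kappa\frac{a-1}{\varepsilon}(b\theta_x)_x+\mu a\varepsilon u_x^2-up_x,\\
g&=-uu_x-\tfrac\kappa2b\Big(\theta_x\theta_t+\kappa(ab)_x\theta_{xx}+(\kappa ab\theta_x^2+\mu az_x^2-u\theta_x)_x\Big)+\tfrac\kappa2\nu b(3\theta_x\theta_{xx}+\theta_x^3).
\end{aligned}
$$

Each term of $f$ and $g$ is a smooth function of $(\varepsilon p,\theta)$, multiplied by factors from $p,u,\theta_x,\varepsilon p_x,z_x$ and by at most one of $p_x,u_x,\theta_{xx},z_{xx},\theta_t$. Hence $\|(f,g)\|_s\le\Lambda$. Also $\|w\|_s\le C_M$ and $\|w_x\|_s\le\Lambda$.

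The operator $\mathcal A(p,w)=(2w_x,bp_x)$ is skew for the norm $\|(p,w)\|_b^2=\int(p^2+2b^{-1}w^2)\,dx$. For $|\alpha|\le s$, let $\Gamma_\alpha=\mathcal A^{\alpha_1}(\varepsilon\partial_t)^{\alpha_0}$. In an order depending on the parity of $\alpha_1$, the components of $\Gamma_\alpha(p,w)$ are

$$
\gamma_1\partial^\alpha p+\cdots,\qquad \gamma_2\partial^\alpha w+\cdots,\qquad c\le\gamma_i\le C.
$$

The omitted terms have fewer $x$-derivatives. All coefficients are polynomials in $b,\dots,\partial_x^{s-1}b$, so they and their $x$-derivatives are bounded by $C$, by Lemma 3.2. Induction on $\alpha_1$ gives

$$
\sum_{|\alpha|\le s}\|\Gamma_\alpha(p,w)\|_b^2\sim\|(p,w)\|_s^2.
$$

The commutators of $\partial_t+\varepsilon^{-1}\mathcal A$ with $\mathcal A$ and with $\varepsilon\partial_t$ are $\pm\mathcal A_t$, where $\mathcal A_t(p,w)=(0,b_tp_x)$. They contain no factor $\varepsilon^{-1}$. Thus, by (3.3),

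$$
\|[\partial_t+\varepsilon^{-1}\mathcal A,\Gamma_\alpha](p,w)\|\le C_M.
$$

The only nonzero component of $\Gamma_\alpha(0,\nu w_{xx}+\lambda\theta_{xxx})$ equals $\gamma_2(\nu\partial^\alpha w_{xx}+\lambda\partial^\alpha\theta_{xxx})$, up to an error bounded by $\Lambda$ in $L^2$. It occupies the same position as $\gamma_2\partial^\alpha w+\cdots$. Apply $\Gamma_\alpha$ to (3.5), pair with $\Gamma_\alpha(p,w)$, and integrate this term by parts once. We obtain

$$
\frac d{dt}\|\Gamma_\alpha(p,w)\|_b^2+c\|\partial^\alpha w_x\|^2\le C\|\partial^\alpha\theta_{xx}\|^2+\Lambda.
$$

With Lemma 3.2, this proves the assertion for $w$ in place of $u$. The same lemma bounds $\|b\theta_x\|_s$ and $\int_0^t\|(b\theta_x)_x\|_s^2\,dt'$ by $C$, so the assertion for $u$ follows. ∎

**Proof of Proposition 3.1.** Only $\int_0^t\|p_x\|_s^2\,dt'$ remains. For $|\alpha|\le s$, (3.1) and (3.2) give

$$
\partial^\alpha(\varepsilon u_t)=-b\,\partial^\alpha p_x+\mu ab\,\partial^\alpha(\varepsilon u_{xx}),\qquad
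\partial^\alpha(\varepsilon p_t)=-2\partial^\alpha u_x+\kappa ab\,\partial^\alpha\theta_{xx},
$$

up to errors bounded by $C_M$ in $L^2$. Therefore

$$
\frac d{dt}\int\partial^\alpha u\,\partial^\alpha(\varepsilon p_x)\,dx+c\|\partial^\alpha p_x\|^2\le C\|(u_x,\varepsilon u_{xx},\theta_{xx})\|_s^2+C_M.
$$

Integrate in time and apply Lemmas 3.2 and 3.3. ∎

**Proof of Theorem 1.3.** Take $M=2\max(C_*,\hat C_0)$ and $T_0=T_M$. By continuity, $\mathcal N\le C_*$ for as long as $t\le T_0$ and the solution exists. By (3.4) and the local theory, it exists on all of $[0,T_0]$. ∎

### 3.2 Low Mach Limit

**Proof of Theorem 1.4.** By Theorem 1.3, (3.3) and the Arzelà–Ascoli theorem, along a subsequence we have

- $\theta\to\bar\theta$ in $C([0,T_0];H^{s'+1}_{loc})$ for all $s'<s$;
- $u\rightharpoonup\bar u$ weakly-$*$ in $L^\infty(0,T_0;H^s)$.

Here $\bar\theta-\tilde\theta\in L^\infty(0,T_0;H^{s+1})$ and $\bar\theta(0)=\theta_{in}$. By (3.5),

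$$
\varepsilon p_t+2w_x=O(\varepsilon),\qquad \varepsilon b^{-1}w_t+p_x=O(\varepsilon)\qquad\text{in }L^2(\mathbb R\times(0,T_0)).\tag{3.6}
$$

The weak limit of $w$ is thus independent of $x$ and square integrable, so it vanishes. This means $2\bar u=\kappa e^{\bar\theta}\bar\theta_x$. The last equation of (3.1) then gives, in the limit,

$$
\bar\theta_t=\tfrac\kappa2e^{\bar\theta}\bar\theta_{xx}.\tag{3.7}
$$

In the stated class, (1.2) is equivalent to these two relations, since its second equation only defines $\pi$. The difference $\zeta$ of two solutions of (3.7) in this class satisfies $\frac d{dt}\|\zeta\|^2\le C\|\zeta\|^2$. So the limit is unique, and it suffices to argue along subsequences.

We next show that

$$
\bar\theta_x(\cdot,t)\in L^1(1,\infty)\quad\text{for almost every }t.\tag{3.8}
$$

Let $m=x^{1+\sigma}$ for $x\ge1$ and $m=e^{x-1}$ for $x\le1$. Put $m_n=\min(m,n)$, so that $|m_n'|\le(1+\sigma)m_n$. Multiplying (3.7) by $m_n(\bar\theta-\theta_+)$ gives

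$$
\frac d{dt}\int m_n(\bar\theta-\theta_+)^2dx+c\int m_n\bar\theta_x^2\,dx\le C\int m_n(\bar\theta-\theta_+)^2dx.
$$

By (1.7), the initial integrals are bounded uniformly in $n$. Hence $\int_0^{T_0}\!\int m\bar\theta_x^2\,dx\,dt<\infty$. Since $1/m\in L^1(1,\infty)$, the Cauchy–Schwarz inequality yields (3.8).

Now consider the acoustic energy density $\eta=b^{-1}w^2+\frac12p^2$. Multiply the equations (3.6) by $b^{-1}w$ and $p$, respectively, and add. Since $p,w,\theta_t$ are bounded,

$$
\eta_x+\theta_x\,b^{-1}w^2=-\varepsilon(b^{-1}pw)_t+O(\varepsilon).
$$

The right side tends to zero in distributions. Let $\bar\eta$ and $\bar k$ be weak-$*$ limits in $L^\infty$ of $\eta$ and $b^{-1}w^2$. Then $0\le\bar k\le\bar\eta$ and $\bar\eta\in L^\infty(0,T_0;L^1)$. As $\theta_x\to\bar\theta_x$ locally uniformly, we get $\bar\eta_x=-\bar\theta_x\bar k$.

For almost every $t$, the function $\bar\eta(\cdot,t)$ is therefore Lipschitz and satisfies $|\bar\eta_x|\le|\bar\theta_x|\,\bar\eta$. Gronwall's inequality in $x$ gives

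$$
\bar\eta(x,t)\ge\bar\eta(x_0,t)\exp\Big(-\int_{x_0}^\infty|\bar\theta_x(x',t)|\,dx'\Big),\qquad x\ge x_0.
$$

By (3.8) the exponential is positive. Since $\bar\eta(\cdot,t)$ is integrable, $\bar\eta(x_0,t)=0$ for every $x_0$.

Thus $(p,w)\to0$ in $L^2(0,T_0;L^2_{loc})$. By interpolation with the uniform $H^s$ bound, the convergence holds in $L^2(0,T_0;H^{s'}_{loc})$ for all $s'<s$. Finally, $u=w+\frac\kappa2e^\theta\theta_x\to\bar u$ in the same spaces. ∎

## References

[1] T. Alazard, Low Mach number limit of the full Navier–Stokes equations, *Arch. Ration. Mech. Anal.* 180 (2006), 1–73.

[2] S. N. Antontsev, A. V. Kazhikhov and V. N. Monakhov, *Boundary Value Problems in Mechanics of Nonhomogeneous Fluids*, North-Holland, 1990.

[3] F. V. Atkinson and L. A. Peletier, Similarity solutions of the nonlinear diffusion equation, *Arch. Ration. Mech. Anal.* 54 (1974), 373–392.

[4] C. J. van Duyn and L. A. Peletier, A class of similarity solutions of the nonlinear diffusion equation, *Nonlinear Anal.* 1 (1977), 223–233.

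[5] F. Huang, R. Li, X. Wu and L. Xu, Nonlinear stability of planar contact waves for the 3-D compressible Navier–Stokes equations in the whole space, arXiv:2611.09485.

[6] F. Huang, A. Matsumura and Z. Xin, Stability of contact discontinuities for the 1-D compressible Navier–Stokes equations, *Arch. Ration. Mech. Anal.* 179 (2006), 55–77.

[7] F. Huang, T.-Y. Wang and Y. Wang, Diffusive wave in the low Mach limit for compressible Navier–Stokes equations, arXiv:1603.07379.

[8] F. Huang, Z. Xin and T. Yang, Contact discontinuity with general perturbations for gas motions, *Adv. Math.* 219 (2008), 1246–1297.

[9] S. Jiang, Q. Ju, F. Li and Z. Xin, Low Mach number limit for the full compressible magnetohydrodynamic equations with general initial data, *Adv. Math.* 259 (2014), 384–420.

[10] Q. Ju, R. Li and F. Meng, Low Mach number limit around the planar diffusion wave for 3D Navier–Stokes–Fourier equations, arXiv:2609.27281.

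[11] S. Kawashima, *Systems of a Hyperbolic–Parabolic Composite Type, with Applications to the Equations of Magnetohydrodynamics*, thesis, Kyoto University, 1983.

[12] A. V. Kazhikhov, On the Cauchy problem for the equations of a viscous gas, *Siberian Math. J.* 23 (1982), 44–49.

[13] S. Klainerman and A. Majda, Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids, *Comm. Pure Appl. Math.* 34 (1981), 481–524.

[14] J. Li and Z. Liu, Stability and optimal decay of viscous contact waves under large perturbations, arXiv:2611.11528.

[15] L. Liu, S. Wang and L. Xu, Optimal decay rates to the contact wave for 1-D compressible Navier–Stokes equations, arXiv:2310.12747.

[16] G. Métivier and S. Schochet, The incompressible limit of the non-isentropic Euler equations, *Arch. Ration. Mech. Anal.* 158 (2001), 61–90.

[17] S. Ukai, The incompressible limit and the initial layer of the compressible Euler equation, *J. Math. Kyoto Univ.* 26 (1986), 323–331.
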